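\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\kk}{\mf{k}}
\newcommand{\p}{\mf{p}}
\newcommand{\lv}{\mf{l}}
\newcommand{\Com}{\mf{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Irreducibility of commuting varieties of symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex symmetric pairs whose commuting variety is irreducible. They are those whose restricted root system is reduced and has no parabolic subsystem of type $C_3$ with short roots of multiplicity at least four. This settles the two classical series and the three exceptional pairs left open by Panyushev and Yakimova: in rank at least three, all of them have reducible commuting variety. The proof combines a local description of the variety with three explicit commuting pairs whose orbits are open in it.
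\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Richardson \cite{Ri}, the variety of commuting pairs in a complex reductive Lie algebra is irreducible: every commuting pair is a limit of pairs lying in a Cartan subalgebra. There is an analogous variety for every involution of a reductive Lie algebra $\g$. If $\g=\kk\oplus\p$ is the decomposition into the $(+1)$- and $(-1)$-eigenspaces, then the \emph{commuting variety} of the symmetric pair $(\g,\kk)$ is
$$
\Com(\p)=\{(x,y)\in\p\times\p \mid [x,y]=0\}.
$$
It is the zero fibre of the moment map for the action of $\kk$ on $T^*\p$.

Unlike Richardson's variety, $\Com(\p)$ can be reducible. The problem of deciding when this happens goes back to Panyushev \cite{Pa94}. After the work of Sabourin and Yu \cite{SY02,SY06}, Panyushev \cite{Pa04}, and Panyushev and Yakimova \cite{PY}, there remained two classical series (apart from members of small rank) and three exceptional pairs:
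\begin{equation}\label{eq:open}
\begin{gathered}
(\mf{so}_{4n},\mf{gl}_{2n}),\qquad (\mf{sp}_{2m+2n},\mf{sp}_{2m}\oplus\mf{sp}_{2n}),\\
(\mf{e}_7,\mf{so}_{12}\oplus\mf{sl}_2),\qquad (\mf{e}_7,\mf{e}_6\oplus\C),\qquad (\mf{e}_8,\mf{e}_7\oplus\mf{sl}_2).
\end{gathered}
\end{equation}
To our knowledge these cases have stayed open since. The purpose of this article is to decide all of them.

We first show that the irreducible components of $\Com(\p)$ correspond bijectively to nilpotent components for the centralizers of semisimple elements (Theorem \ref{thm:components}). In particular, reducibility passes from such a centralizer to $\g$. We then construct a nilpotent component for each of three pairs of rank three (Theorem \ref{thm:rigid}). Our main result, Theorem \ref{thm:main}, says that these three pairs and the known examples of rank one account for all reducibility.

\subsection{Irreducibility}
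Let $K$ be the connected subgroup of the adjoint group of $\g$ with Lie algebra $\ad\kk$. Fix a Cartan subspace $\mf{a}\subset\p$. Its dimension $r$ is the \emph{rank} of the pair. Let $\mf{m}$ be the centralizer of $\mf{a}$ in $\kk$, and let $\Sigma\subset\mf{a}^*$ be the restricted root system. The \emph{multiplicity} of a root is the dimension of its root space in $\g$. Consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.82\textwidth}{\itshape $\Sigma$ is reduced, and its Dynkin diagram has no subdiagram of type $C_3$ whose short roots have multiplicity at least four.}
\end{equation}

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Com(\p)$ is irreducible.
\item[(b)] $\Com(\p)$ is equidimensional.
\item[(c)] The centralizer in $\kk$ of every pair $(x,y)\in\Com(\p)$ has dimension at least $\dim\mf{m}$.
\item[(d)] Condition \eqref{eq:star} holds.
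\end{enumerate}
\end{thm}

We call a symmetric pair \emph{simple} if $\g$ is semisimple, $\p\neq0$, and no proper nonzero ideal is stable under the involution. It is \emph{split} if $\mf{a}$ is a Cartan subalgebra of $\g$. The commuting variety of a direct sum is a product, so the next statement makes the classification explicit.

\begin{cor}\label{cor:list}
The commuting variety of a simple symmetric pair is irreducible if and only if the pair is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] a split pair, $(\mf{sl}_{2n},\mf{s}(\mf{gl}_n\oplus\mf{gl}_n))$, or $(\mf{e}_6,\mf{sl}_6\oplus\mf{sl}_2)$;
\item[(ii)] $(\mf{h}\oplus\mf{h},\mf{h})$ with $\mf{h}$ simple, $(\mf{sl}_{2n},\mf{sp}_{2n})$, $(\mf{e}_6,\mf{f}_4)$, or $(\mf{so}_{m+n},\mf{so}_m\oplus\mf{so}_n)$;
\item[(iii)] $(\mf{sp}_8,\mf{sp}_4\oplus\mf{sp}_4)$.
\end{enumerate}
In particular, it is reducible for the three exceptional pairs in \eqref{eq:open}. For $(\mf{so}_{4n},\mf{gl}_{2n})$ it is irreducible exactly when $n\le2$, and for $(\mf{sp}_{2m+2n},\mf{sp}_{2m}\oplus\mf{sp}_{2n})$ with $m,n\ge1$ exactly when $m=n\le2$.
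\end{cor}

\subsection{Local structure and irreducible components}
Suppose for the moment that $\g$ is semisimple. For a nilpotent $K$-orbit $O\subset\p$, let
$$
\Lambda_O=\{(x,y)\in\Com(\p)\mid x\in O\}.
$$
This is the conormal bundle of $O$. We say that $O$ is \emph{cuspidal} if $\overline{\Lambda_O}$ is an irreducible component of $\Com(\p)$. If $\p=0$, then the zero orbit is cuspidal.

For general $\g$, a \emph{Levi subalgebra} will mean the centralizer $\lv$ of a semisimple element of $\p$. It is stable under the involution, and
$$
\p\cap\lv=\mf{c}_\lv\oplus\p_\lv,\qquad\text{where}\quad \mf{c}_\lv=\p\cap\mf{z}(\lv),\quad \p_\lv=\p\cap[\lv,\lv].
$$

\begin{defn}
A \emph{cuspidal datum} $(\lv,O)$ consists of a Levi subalgebra $\lv$ and a cuspidal orbit $O\subset\p_\lv$ for the induced involution of $[\lv,\lv]$.
\end{defn}

\begin{thm}\label{thm:components}
The assignment
$$
(\lv,O)\longmapsto Z(\lv,O):=\overline{K\cdot(\mf{c}_\lv^2\times\Lambda_O)}
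$$
is a bijection from the $K$-conjugacy classes of cuspidal data to the irreducible components of $\Com(\p)$. Moreover, $\dim Z(\lv,O)=\dim\p+\dim\mf{c}_\lv$.
\end{thm}

The data with $\p_\lv=0$ form a single conjugacy class. They give the \emph{principal component} $\overline{K\cdot\mf{a}^2}$, of dimension $\dim\p+r$.

\subsection{Rigid pairs}
We call $(x,y)\in\Com(\p)$ \emph{rigid} if $\dim K\cdot(x,y)\ge\dim\p$. Equality then holds, the orbit is open in $\Com(\p)$, and $K\cdot x$ is cuspidal; see Lemma \ref{lem:rigid}. The main new ingredient of the classification is the following.

\begin{thm}\label{thm:rigid}
Rigid commuting pairs exist for the following symmetric pairs:
\begin{enumerate}
\item[(a)] $(\mf{so}_{2d},\mf{gl}_d)$, where $d=k(k+1)/2$ with $k\ge2$;
\item[(b)] $(\mf{sp}_{12},\mf{sp}_6\oplus\mf{sp}_6)$;
\item[(c)] $(\mf{e}_7,\mf{e}_6\oplus\C)$.
\end{enumerate}
\end{thm}

From (a), only the case $d=6$ is needed for Theorem \ref{thm:main}. The other cases show that the number of components is unbounded in the first series of \eqref{eq:open}.

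\begin{cor}\label{cor:many}
For every triangular number $d\le n$ with $d\equiv n \pmod 2$, the commuting variety of $(\mf{so}_{2n},\mf{gl}_n)$ has a component of dimension $n(n-1)+(n-d)/2$. Hence the number of its components tends to infinity with $n$.
\end{cor}

\begin{remark}
We do not classify all cuspidal orbits, and so we do not count the components in the reducible cases.
\end{remark}

\subsection{Earlier work}
Irreducibility is due to Richardson \cite{Ri} for $(\mf{h}\oplus\mf{h},\mf{h})$, and to Panyushev for split pairs \cite{Pa94} and for $(\mf{sl}_{2n},\mf{sp}_{2n})$ and $(\mf{e}_6,\mf{f}_4)$ \cite{Pa04}. Panyushev and Yakimova \cite{PY} proved it for the non-split pairs in (i), and for $(\mf{so}_{m+n},\mf{so}_m\oplus\mf{so}_n)$, where the case $m=2$ is due to Sabourin and Yu \cite{SY06}. Pairs of rank one were treated in \cite{SY02,Pa04}. Reducibility for the Hermitian pairs that are not of tube type was proved in \cite{PY}. In all of these reducible examples $\Sigma$ is non-reduced.

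Several of our tools come from these papers. Induction over centralizers of semisimple elements is Richardson's method, and the deformation of even nilpotent elements is used in \cite{Pa04}. Theorem \ref{thm:components} makes the induction reversible by means of the standard slice at a semisimple element, as in \cite{Lu}. The use of rigid pairs to detect components is due to Panyushev and Yakimova \cite{PY}, who applied it in type $A$. Finally, the pairs in Theorem \ref{thm:rigid}(a),(c) are built from the principal nilpotent pair that Ginzburg \cite{Gi} attaches to a staircase Young diagram.

\subsection{Conventions and location of the proofs}
We work over $\C$. A superscript denotes a centralizer, so that $\kk^{x,y}=\{z\in\kk\mid[z,x]=[z,y]=0\}$. The results above are proved in the sections listed here.
\begin{center}
\begin{tabular}{lcl}
Theorem \ref{thm:main} and Corollary \ref{cor:list} & : & Section \ref{sec:mainproof}\\
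Theorem \ref{thm:components} & : & Section \ref{sec:compproof}\\
Theorem \ref{thm:rigid} & : & Sections \ref{sec:so}--\ref{sec:e7}\\
Corollary \ref{cor:many} & : & Section \ref{sec:manyproof}
\end{tabular}
\end{center}

\section{Symmetric pairs}

This section collects the standard facts that we need.

\subsection{Orbits}
Fix a non-degenerate invariant symmetric form on $\g$ for which $\kk$ and $\p$ are orthogonal. We use the following results of Kostant and Rallis \cite{KR}. The semisimple and nilpotent parts of an element of $\p$ lie in $\p$. The semisimple elements are dense in $\p$, each lies in a Cartan subspace, and all Cartan subspaces are $K$-conjugate. There are finitely many nilpotent $K$-orbits in $\p$. Every nonzero nilpotent $e\in\p$ belongs to a \emph{normal} $\mf{sl}_2$-triple $(e,h,f)$, that is, one with $h\in\kk$ and $f\in\p$. Finally,
\begin{equation}\label{eq:KR}
\dim\kk^x-\dim\p^x=\dim\kk-\dim\p=\dim\mf{m}-r\qquad\text{for all }x\in\p.
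\end{equation}
The set $\Lambda_O$ is a vector bundle over $O$ with fibre $\p^x$ at $x$. Thus it is irreducible, and \eqref{eq:KR} gives $\dim\Lambda_O=\dim\p$.

The group $\GL_2$ acts on $\Com(\p)$ by taking linear combinations of $x$ and $y$, and $\mf{c}_\g^2$ acts by translation. These groups and $K$ are connected, so they preserve each irreducible component.

\subsection{Restricted roots}\label{sec:roots}
Every Levi subalgebra is $K$-conjugate to
$$
\lv_J=\mf{m}\oplus\mf{a}\oplus\bigoplus_{\alpha\in\Sigma\cap\mathbb{Z}J}\g_\alpha
$$
for some set $J$ of simple restricted roots, and every $J$ occurs. The algebra $[\lv_J,\lv_J]$ is the direct sum of an ideal contained in $\kk$ and of one simple symmetric pair for each connected component of $J$. The Dynkin diagram and multiplicities of such a summand are those of the component. The ideal contained in $\kk$ acts trivially on $\p_{\lv_J}$ and can be ignored. Note that
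\begin{equation}\label{eq:centre}
\dim\mf{c}_{\lv_J}=r-|J|.
\end{equation}

\begin{lem}\label{lem:table}
Let $(\g,\kk)$ be a simple symmetric pair.
\begin{enumerate}
\item[(a)] If $\Sigma$ has type $BC_1$, then the pair is $(\mf{sl}_{q+1},\mf{gl}_q)$ or $(\mf{sp}_{2q+2},\mf{sp}_2\oplus\mf{sp}_{2q})$ with $q\ge2$, or it is $(\mf{f}_4,\mf{so}_9)$.
\item[(b)] If $\Sigma$ has type $C_3$ and its short roots have multiplicity at least four, then the pair is $(\mf{so}_{12},\mf{gl}_6)$, $(\mf{sp}_{12},\mf{sp}_6\oplus\mf{sp}_6)$ or $(\mf{e}_7,\mf{e}_6\oplus\C)$.
\item[(c)] The pair satisfies \eqref{eq:star} if and only if it appears in (i)--(iii) of Corollary \ref{cor:list}.
\end{enumerate}
\end{lem}

\begin{proof}
This is read off from the classification; see \cite{Ar} or \cite[Chapter X]{He}. The system $\Sigma$ is non-reduced precisely for $(\mf{sl}_{m+n},\mf{s}(\mf{gl}_m\oplus\mf{gl}_n))$ and $(\mf{sp}_{2m+2n},\mf{sp}_{2m}\oplus\mf{sp}_{2n})$ with $m\ne n$, and for $(\mf{so}_{4n+2},\mf{gl}_{2n+1})$, $(\mf{e}_6,\mf{so}_{10}\oplus\C)$ and $(\mf{f}_4,\mf{so}_9)$.

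The reduced irreducible systems with a subdiagram $C_3$ are $C_n$, $n\ge3$, and $F_4$. For these, the short roots have multiplicity one if the pair is split, and multiplicity two if it is $(\mf{h}\oplus\mf{h},\mf{h})$. The other pairs are as follows.
\begin{center}
\begin{tabular}{c|c|c}
short multiplicity & type $C_n$ & type $F_4$\\ \hline
$2$ & $(\mf{sl}_{2n},\mf{s}(\mf{gl}_n\oplus\mf{gl}_n))$ & $(\mf{e}_6,\mf{sl}_6\oplus\mf{sl}_2)$\\
$4$ & $(\mf{so}_{4n},\mf{gl}_{2n})$, $(\mf{sp}_{4n},\mf{sp}_{2n}\oplus\mf{sp}_{2n})$ & $(\mf{e}_7,\mf{so}_{12}\oplus\mf{sl}_2)$\\
$8$ & $(\mf{e}_7,\mf{e}_6\oplus\C)$, with $n=3$ & $(\mf{e}_8,\mf{e}_7\oplus\mf{sl}_2)$
\end{tabular}
\end{center}
The lemma follows, given the isomorphisms $(\mf{so}_6,\mf{gl}_3)\cong(\mf{sl}_4,\mf{gl}_3)$, $(\mf{so}_8,\mf{gl}_4)\cong(\mf{so}_8,\mf{so}_6\oplus\mf{so}_2)$ and $(\mf{sp}_4,\mf{sp}_2\oplus\mf{sp}_2)\cong(\mf{so}_5,\mf{so}_4)$.
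\end{proof}

\section{Components of the commuting variety}

In this section we prove Theorem \ref{thm:components} and record necessary conditions for an orbit to be cuspidal.

\subsection{Local structure}
Let $s\in\p$ be semisimple. Then $\g=\g^s\oplus\mf{r}$, where $\mf{r}=[s,\g]$. Both summands are stable under $\ad\g^s$ and under the involution. Put
$$
U=\{x\in\p^s\mid \ad x\text{ is invertible on }\mf{r}\},\qquad \Com_U=\{(x,y)\in\Com(\p^s)\mid x\in U\}.
$$
The set $U$ is open in $\p^s$, and it contains every element of $\p$ whose semisimple part is $s$.

\begin{prop}\label{prop:slice}
The action map $K\times\Com_U\to\Com(\p)$ is smooth. If $Z'$ is an irreducible component of $\Com(\p^s)$, then $\overline{K\cdot Z'}$ is an irreducible component of $\Com(\p)$, and
$$
\dim\overline{K\cdot Z'}-\dim\p=\dim Z'-\dim\p^s.
$$
\end{prop}

\begin{proof}
For $x\in U$, the operator $\ad x$ maps $\kk\cap\mf{r}$ onto $\p\cap\mf{r}$. Hence $[\kk,x]+\p^s=\p$, so the action map $a\colon K\times U\to\p$ is smooth. Its relative dimension is $\dim K+\dim\p^s-\dim\p$.

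The base change of $a$ along the first projection $\Com(\p)\to\p$ has source isomorphic to
$$
\{(g,x,y)\in K\times U\times\p\mid[x,y]=0\}.
$$
Since $\ad x$ is invertible on $\mf{r}$, the equation forces $y\in\p^s$. So this source is $K\times\Com_U$, and the first claim follows.

The component $Z'$ is stable under scaling and under translation by $(s,0)$. Thus it contains $(s,0)$ and meets $\Com_U$. As $K$ is connected, $K\times(Z'\cap\Com_U)$ is an irreducible component of $K\times\Com_U$. A smooth morphism maps each component of its source dominantly to a component of its target, and their dimensions differ by the relative dimension. This gives the remaining claims.
\end{proof}

\subsection{The proof of Theorem \ref{thm:components}}\label{sec:compproof}
Let $(\lv,O)$ be a cuspidal datum, with $\lv=\g^s$. We have $\Com(\p^s)=\mf{c}_\lv^2\times\Com(\p_\lv)$. Hence $\mf{c}_\lv^2\times\overline{\Lambda_O}$ is a component of $\Com(\p^s)$, of dimension $\dim\p^s+\dim\mf{c}_\lv$. By Proposition \ref{prop:slice}, $Z(\lv,O)$ is a component of $\Com(\p)$ of the stated dimension.

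Next we prove injectivity. The elements of $\mf{c}_\lv$ with centralizer exactly $\lv$ form a dense open subset $\mf{c}^\circ$. The set $K\cdot(\mf{c}^\circ\times\mf{c}_\lv\times\Lambda_O)$ is constructible and dense in $Z(\lv,O)$, so it contains a general point $(x,y)$ of that component. If $x=x_s+x_n$ is the Jordan decomposition, then $\g^{x_s}$ together with the orbit of $x_n$ is $K$-conjugate to $(\lv,O)$. Thus the component determines the datum up to conjugacy.

We prove surjectivity by induction on $\dim\g$. Splitting off the centre, we may assume that $\g$ is semisimple. Let $Z$ be a component. Suppose first that $x$ is nilpotent for all $(x,y)\in Z$. Then $Z$ lies in the union of the finitely many irreducible sets $\overline{\Lambda_O}$, so it equals one of them. Hence $Z=Z(\g,O)$.

Otherwise, choose $(x,y)\in Z$ lying on no other component, and such that $s=x_s$ is nonzero. Then $(x,y)\in\Com(\p^s)$. Let $Z'$ be a component of $\Com(\p^s)$ through this point. By Proposition \ref{prop:slice}, $\overline{K\cdot Z'}$ is a component of $\Com(\p)$ containing $(x,y)$, so it is $Z$. Since $\g^s\ne\g$, induction shows that $Z'$ comes from a cuspidal datum $(\lv,O)$ of $\g^s$. Here $\lv=\g^{s,s'}$ for a semisimple $s'\in\p^s$. For general $t\in\C$ we have $\lv=\g^{s+ts'}$. Thus $(\lv,O)$ is also a cuspidal datum of $\g$, and $Z=Z(\lv,O)$. \qed

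\subsection{Obstructions to cuspidality}
Recall that a nilpotent element is \emph{even} if the semisimple element of an $\mf{sl}_2$-triple containing it has only even eigenvalues on $\g$. The arguments for (b) and (c) below are those of \cite{Ri,Pa04}.

\begin{lem}\label{lem:obstruction}
Suppose that $\g$ is semisimple, $\p\ne0$, and $O=K\cdot e$ is cuspidal. Then:
\begin{enumerate}
\item[(a)] $\dim\p\le\dim\kk$;
\item[(b)] every element of $\p^e$ is nilpotent, and in particular $e\ne0$;
\item[(c)] $e$ is not even.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $\Com(\p)$ is defined by $\dim\kk$ equations in $\p^2$. Hence $\dim\p=\dim\Lambda_O\ge2\dim\p-\dim\kk$, which is (a). The component $\overline{\Lambda_O}$ is $\GL_2$-stable, so it contains $(y,e)$ for all $y\in\p^e$. This gives (b).

Suppose that $e$ is even, and let $(e,h,f)$ be a normal triple. For $t\ne0$, the element $e+tf\in\p$ is conjugate in $\g$ to a nonzero multiple of $h$. Evenness gives $\dim\g^h=\dim\g^e$, so $\dim\g^{e+tf}$ is independent of $t\in\C$. By \eqref{eq:KR}, so is $\dim\p^{e+tf}$. Therefore the commuting pairs of the form $(e+tf,y)$ make up a vector bundle over the $t$-line. It follows that every point of $\Lambda_O$ is a limit of commuting pairs with non-nilpotent first entry. Such pairs lie on components other than $\overline{\Lambda_O}$. So $\overline{\Lambda_O}$ is contained in the union of the other components, which is impossible.
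\end{proof}

\section{Rigid pairs}

Throughout this section $\g$ is semisimple. A commuting pair $(x,y)$ is rigid if and only if
\begin{equation}\label{eq:rigid}
\dim\kk^{x,y}\le\dim\kk-\dim\p.
\end{equation}
The following observation is the one used in \cite{PY}.

\begin{lem}\label{lem:rigid}
If $(x,y)$ is rigid, then its $K$-orbit is open in $\Com(\p)$ and has dimension $\dim\p$. Moreover, $x$ is nilpotent and $K\cdot x$ is cuspidal.
\end{lem}

\begin{proof}
The differential at $(x,y)$ of the bracket $\p^2\to\kk$ is $(u,v)\mapsto[u,y]+[x,v]$. By invariance of the form, the orthogonal complement of its image is $\kk^{x,y}$. Its rank therefore equals $\dim K\cdot(x,y)\ge\dim\p$. Thus the tangent space of $\Com(\p)$ at each point of the orbit has dimension at most $\dim\p$. It follows that the orbit has dimension $\dim\p$ and is open.

Its closure is a component $Z(\lv,O)$ of dimension $\dim\p$. By Theorem \ref{thm:components} we have $\mf{c}_\lv=0$, so $\lv=\g$ and the component is $\overline{\Lambda_O}$. The open orbit meets $\Lambda_O$, and hence $x\in O$.
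\end{proof}

\subsection{Rank one}
The next lemma gives the known reducibility in rank one \cite{SY02,Pa04}, in the form needed for Theorem \ref{thm:main}(c).

\begin{lem}\label{lem:rankone}
Each symmetric pair in Lemma \ref{lem:table}(a) has a rigid commuting pair.
\end{lem}

\begin{proof}
For $(\mf{sl}_{q+1},\mf{gl}_q)$ we have $\p=\C^q\oplus(\C^q)^*$. The summand $\C^q$ is abelian, and the linearly independent pairs in it form an orbit of dimension $2q$.

For $(\mf{sp}_{2q+2},\mf{sp}_2\oplus\mf{sp}_{2q})$ we have $\p=\C^2\otimes\C^{2q}$. Write $\omega$ for both symplectic forms. The two components of $[a\otimes u,b\otimes v]$ in $\kk=S^2\C^2\oplus S^2\C^{2q}$ are multiples of $\omega(u,v)\,ab$ and $\omega(a,b)\,uv$. So $a\otimes u$ and $a\otimes v$ commute if $\omega(u,v)=0$. By Witt's theorem, the independent pairs $(u,v)$ with this property form one orbit of dimension $4q-1$. Letting the line $\C a$ vary gives an orbit of dimension $4q$.

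For $(\mf{f}_4,\mf{so}_9)$, the space $\p$ is the $16$-dimensional spin representation. Let $x,y$ be vectors of weights $\frac12(1,1,1,\pm1)$. They commute because $(1,1,1,0)$ is not a weight of $\mf{so}_9$. The stabilizer of the plane they span is the maximal parabolic subgroup preserving an isotropic $3$-space in $\C^9$. It has codimension $12$ and acts on the plane through all of $\GL_2$. So the orbit of $(x,y)$ has dimension $12+4=16$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rigid}(a)}\label{sec:so}
Let
$$
N=\C[X,Y]/(X,Y)^k=N_0\oplus\dots\oplus N_{k-1},
$$
graded by degree, so that $\dim N=d$. Write $N=N_+\oplus N_-$ for the decomposition into even and odd parts. Let $\eta\in\End(N)$ act by $\pm1$ on $N_\pm$, and let $x,y\in\End(N)$ be multiplication by $X$ and $Y$.

Give $V=N\oplus N^*$ its standard symmetric form. As a module for the subalgebra $\End(N)$,
\begin{equation}\label{eq:so}
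\g=\mf{so}(V)=\End(N)\oplus\wedge^2N^*\oplus\wedge^2N.
\end{equation}
The element $\eta$ acts on $V$ with eigenvalues $\pm1$, and both eigenspaces are maximal isotropic. Let $\kk\cong\mf{gl}_d$ be the kernel of $\ad\eta$, and let $\p$ be the sum of its $(\pm2)$-eigenspaces. This is the pair $(\mf{so}_{2d},\mf{gl}_d)$. The operators $x,y$ commute and exchange $N_+$ with $N_-$. Thus $(x,y)\in\Com(\p)$.

The centralizer $\kk^{x,y}$ is the subspace killed by $x$, $y$ and $\eta$. We bound it in each summand of \eqref{eq:so}.

An endomorphism of $N$ commuting with $x$ and $y$ is multiplication by an element of $N$. It commutes with $\eta$ when that element is even. This contributes $\dim N_+$.

A form $b\in\wedge^2N^*$ killed by $x$ and $y$ satisfies $b(f,g)=b(1,\eta(f)g)$, so it is determined by the functional $b(1,-)$. If $\eta$ also kills $b$, then this functional vanishes on $N_+$. This contributes at most $\dim N_-$.

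Finally, regard an element of $\wedge^2N$ killed by $x$ and $y$ as a skew map $\phi\colon N^*\to N$ commuting with $x$ and $y$. In the basis dual to the monomials, let $u_i$ correspond to $X^iY^{k-1-i}$, for $0\le i\le k-1$. These elements generate $N^*$ under $x$ and $y$, and
$$
xu_0=0,\qquad xu_i=yu_{i-1}\quad(1\le i\le k-1).
$$
The kernel of $x$ on $N$ is $N_{k-1}$, and $y$ kills this subspace. By induction on $i$, it follows that $\phi(u_i)\in N_{k-1}$ for all $i$. Hence the image of $\phi$ lies in $N_{k-1}$, that is, $\phi\in\wedge^2N_{k-1}$. But $\eta$ acts on $\wedge^2N_{k-1}$ by the nonzero scalar $2(-1)^{k-1}$. So this summand contributes nothing.

Altogether,
$$
\dim\kk^{x,y}\le d=d^2-d(d-1)=\dim\kk-\dim\p,
$$
which is \eqref{eq:rigid}. \qed

\subsection{The proof of Theorem \ref{thm:rigid}(b)}\label{sec:sp}
Let $W=\C^3$, with standard basis $e_1,e_2,e_3$. The forms $\alpha_i(u,v)=\det(e_i,u,v)$ are a basis of $\wedge^2W^*$. Let $V_+=W\oplus W^*$, with its standard symplectic form $\omega_+$. Let $V_-=W\oplus W$, with the skew form
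$$
\omega_-\big((u,v),(u',v')\big)=\alpha_1(u,u')+\alpha_2(u,v')+\alpha_2(v,u')+\alpha_3(v,v').
$$
A vector $(u,v)$ in the radical of $\omega_-$ satisfies
\begin{align*}
0&=e_1\times u+e_2\times v=(v_3,\,-u_3,\,u_2-v_1),\\
0&=e_2\times u+e_3\times v=(u_3-v_2,\,v_1,\,-u_1).
\end{align*}
These equations force $u=v=0$, so $\omega_-$ is symplectic. Take $\g=\mf{sp}(V_+\oplus V_-)$ and $\kk=\mf{sp}(V_+)\oplus\mf{sp}(V_-)$. Then $\dim\kk-\dim\p=42-36=6$.

For a linear map $A\colon V_+\to V_-$, define $A^\dagger\colon V_-\to V_+$ by $\omega_+(A^\dagger w,v)=\omega_-(w,Av)$. The elements of $\p$ are the operators $x_A$ that act by $A$ on $V_+$ and by $-A^\dagger$ on $V_-$. Two such operators $x_A,x_B$ commute if and only if
\begin{equation}\label{eq:AB}
A^\dagger B=B^\dagger A,\qquad AB^\dagger=BA^\dagger.
\end{equation}
Let $A$ and $B$ vanish on $W^*$, and set $Au=(u,0)$ and $Bu=(0,u)$ for $u\in W$. The first equation of \eqref{eq:AB} holds because
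$$
\omega_-(Bu,Au')=\alpha_2(u,u')=\omega_-(Au,Bu').
$$
The maps $A^\dagger$ and $B^\dagger$ have image in $(W^*)^\perp=W^*$, so both sides of the second equation are zero. Thus $(x_A,x_B)\in\Com(\p)$.

Suppose that $(g_+,g_-)\in\kk$ centralizes this pair, so that $g_-A=Ag_+$ and $g_-B=Bg_+$. Then $g_+$ preserves $\ker A=W^*$. It induces an endomorphism $g$ of $W=V_+/W^*$, and $g_-=g\oplus g$. Since $g_-$ kills $\omega_-$, the endomorphism $g$ kills each $\alpha_i$. The action of $\mf{gl}_3$ on $\wedge^2W^*$ is faithful, so $g=0$. Therefore $g_-=0$, and $g_+$ lies in the nilradical of the parabolic subalgebra of $\mf{sp}(V_+)$ stabilizing $W^*$. This nilradical is $S^2W^*$, of dimension $6$, and \eqref{eq:rigid} follows. \qed

\subsection{The proof of Theorem \ref{thm:rigid}(c)}\label{sec:e7}
We keep the notation of Section \ref{sec:so}, with $k=3$. Thus $N_+=N_0\oplus N_2$ has dimension four, $N_-=N_1$ has dimension two, and $\dim V=12$. We use the decomposition
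$$
\g=\mf{e}_7=\mf{so}(V)\oplus\mf{sl}_2\oplus(S\otimes\C^2)
$$
under the subalgebra $\mf{so}_{12}\oplus\mf{sl}_2$, where $S$ is a half-spin representation; see \cite{Ad}. An outer automorphism of $\mf{so}_{12}$ exchanges the two half-spin representations, so we may take
$$
S=N\oplus\wedge^3N\oplus\wedge^5N.
$$
An element $g\in\End(N)$ acts on $S$ by the usual derivation minus the scalar $\frac12\tr g$.

Since $\tr\eta=2$, the element $\eta$ acts on $\wedge^aN_+\otimes\wedge^bN_-\subset S$ by $a-b-1$. This number lies in $\{-2,0,2\}$. The kernel of $\eta$ on $S$ is
$$
S_0=N_+\oplus(\wedge^2N_+\otimes N_-)\oplus(\wedge^3N_+\otimes\wedge^2N_-),
$$
of dimension $4+12+4=20$. Hence $\exp(\frac{\pi\sqrt{-1}}{2}\ad\eta)$ is an involution of $\g$, with fixed subalgebra
$$
\kk=\mf{gl}_6\oplus\mf{sl}_2\oplus(S_0\otimes\C^2)
$$
of dimension $79$. The three classes of involutions of $\mf{e}_7$ have fixed subalgebras of dimensions $63$, $69$ and $79$. So this is the pair $(\mf{e}_7,\mf{e}_6\oplus\C)$, and $\dim\kk-\dim\p=79-54=25$.

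The pair $(x,y)$ of Section \ref{sec:so} lies in $\Com(\p)$. Its centralizer in $\mf{gl}_6$ has dimension at most $6$, so
\begin{equation}\label{eq:e7}
\dim\kk^{x,y}\le 6+3+2\dim S_0^{x,y},
\end{equation}
where $S_0^{x,y}$ is the subspace of $S_0$ killed by $x$ and $y$. The operators $x,y$ have trace zero and therefore act on $S$ by derivations. They preserve each exterior power and raise the polynomial degree by one. We can thus compute $S_0^{x,y}$ in each exterior power and each degree separately.

The common kernel of $x$ and $y$ on $N$ is $N_2$, of dimension three. On $\wedge^5N\cong N^*$ it is the annihilator of $(X,Y)N$, of dimension one. It remains to consider
$$
S_0\cap\wedge^3N=(N_0\wedge N_1\wedge N_2)\oplus(N_1\wedge N_2\wedge N_2),
$$
whose summands have degrees three and five.

Let $t=1\wedge(X\wedge f+Y\wedge g)$ with $f,g\in N_2$. The components of $xt$ and $yt$ in $N_1\wedge N_1\wedge N_2$ are $X\wedge Y\wedge g$ and $Y\wedge X\wedge f$. So the common kernel in degree three is zero.

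Now let $t=X\wedge\phi+Y\wedge\psi$ with $\phi,\psi\in\wedge^2N_2$. Then
$$
xt=X^2\wedge\phi+XY\wedge\psi,\qquad yt=XY\wedge\phi+Y^2\wedge\psi
$$
lie in the line $\wedge^3N_2$. These two linear functions of $t$ are independent, as one sees by taking $\psi=0$. So the common kernel in degree five has dimension $6-2=4$.

Thus $\dim S_0^{x,y}\le3+1+4=8$, and \eqref{eq:e7} gives $\dim\kk^{x,y}\le25$. This is \eqref{eq:rigid}. \qed

\section{The classification}

\subsection{Pairs without cuspidal orbits}

\begin{prop}\label{prop:none}
A simple symmetric pair satisfying \eqref{eq:star} has no cuspidal orbit.
\end{prop}

\begin{proof}
By Lemma \ref{lem:table}(c), we must consider the pairs (i)--(iii) of Corollary \ref{cor:list}.

For the pairs in (i), the number $\dim\p-\dim\kk$ equals $r$, $1$ and $2$ respectively. So Lemma \ref{lem:obstruction}(a) applies.

For the pairs in (ii), $\Com(\p)$ is irreducible: see \cite{Ri} for the first, \cite{Pa04} for the second and third, and \cite{PY} for the last. Its only component has dimension $\dim\p+r>\dim\p$, so it is not of the form $\overline{\Lambda_O}$.

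It remains to treat $\g=\mf{sp}(V,\omega)$ with $\dim V=8$. The involution is conjugation by a symplectic map $\epsilon$ with $\epsilon^2=1$ and $\tr\epsilon=0$. Suppose that $K\cdot e$ is cuspidal. Since $e$ anticommutes with $\epsilon$, the form $(v,w)\mapsto\omega(e^jv,\epsilon w)$ is skew for every $j\ge0$. So every power of $e$ has even rank, and each size of Jordan block occurs an even number of times. By Lemma \ref{lem:obstruction}(c), the sizes do not all have the same parity. The Jordan type of $e$ is therefore $(2,2,1,1,1,1)$.

Let $(e,h,f)$ be a normal triple, and let $V=V(-1)\oplus V(0)\oplus V(1)$ be the eigenspace decomposition for $h$. Each summand is $\epsilon$-stable. The isomorphism $e\colon V(-1)\to V(1)$ anticommutes with $\epsilon$. Hence $\epsilon$ has trace zero on $V(-1)\oplus V(1)$, and so also on the four-dimensional symplectic subspace $V(0)$. Thus the involution acts non-trivially on the subalgebra $\mf{sp}(V(0))\subset\g^e$. It follows that $\p^e$ contains a nonzero semisimple element, contrary to Lemma \ref{lem:obstruction}(b).
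\end{proof}

\subsection{The proof of Theorem \ref{thm:main} and Corollary \ref{cor:list}}\label{sec:mainproof}
Clearly (a) implies (b). The inequality $\dim\kk^{x,y}\ge\dim\mf{m}$ defines a closed subset of $\Com(\p)$ that contains $K\cdot\mf{a}^2$. It therefore holds on the principal component, and so (a) implies (c).

Assume (d), and let $(\lv,O)$ be a cuspidal datum. By Section \ref{sec:roots}, every simple symmetric pair occurring as a summand of $[\lv,\lv]$ satisfies \eqref{eq:star}. The components of a product are the products of components, so $O$ is a product of cuspidal orbits of these summands. By Proposition \ref{prop:none}, there can be no such summand. Hence $\p_\lv=0$, and Theorem \ref{thm:components} shows that the principal component is the only one. Thus (d) implies (a).

Finally, suppose that (d) fails. Then there is a set $J$ of simple restricted roots that is either of type $BC_1$, or of type $C_3$ with short roots of multiplicity at least four. Put $\lv=\lv_J=\g^s$. By Lemma \ref{lem:table}(a),(b), together with Lemma \ref{lem:rankone} and Theorem \ref{thm:rigid}, there is a rigid pair $(x,y)\in\Com(\p_\lv)$. By Lemma \ref{lem:rigid}, the orbit of $x$ is cuspidal. Theorem \ref{thm:components} and \eqref{eq:centre} now give a component of $\Com(\p)$ of dimension
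$$
\dim\p+r-|J|.
$$
The principal component has dimension $\dim\p+r$, so (b) fails.

Consider also the commuting pair $(s+x,y)$. The semisimple part of $s+x$ is $s$, so the centralizer of this pair in $\kk$ is the centralizer of $(x,y)$ in $\kk^s$. Using Lemma \ref{lem:rigid}, \eqref{eq:KR} and \eqref{eq:centre}, we find that its dimension is
$$
\dim\kk^s-\dim\p_\lv=(\dim\kk^s-\dim\p^s)+\dim\mf{c}_\lv=\dim\mf{m}-|J|.
$$
So (c) fails as well. This proves Theorem \ref{thm:main}. Corollary \ref{cor:list} follows by Lemma \ref{lem:table}(c). \qed

\subsection{The proof of Corollary \ref{cor:many}}\label{sec:manyproof}
For $(\mf{so}_{2n},\mf{gl}_n)$ we have $\dim\p=n(n-1)$ and $r=\lfloor n/2\rfloor$. If $d\le1$, then the principal component has the required dimension.

Suppose that $d\ge3$. The system $\Sigma$ has type $C_r$ or $BC_r$, according as $n$ is even or odd. Let $J$ consist of the last $\lfloor d/2\rfloor$ simple roots in the standard numbering. Because $d\equiv n\pmod 2$, the simple summand of $[\lv_J,\lv_J]$ is $(\mf{so}_{2d},\mf{gl}_d)$. It has a cuspidal orbit by Theorem \ref{thm:rigid}(a) and Lemma \ref{lem:rigid}. Since $r-|J|=(n-d)/2$, Theorem \ref{thm:components} gives the required component. There are infinitely many triangular numbers of each parity, and the last assertion follows. \qed

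\end{document}
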